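\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cF}{\mathcal F}
\newcommand{\Uh}{\mathcal U_h(\mathfrak{su}(N))}
\newcommand{\AN}{\mathcal A_q(AN)}
\newcommand{\Ad}{\tilde{\mathcal A}_d}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gZ}{\mathfrak Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bC}{\mathbb C}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\bf Representations of $\Uh$ on the quantum flag manifold
obtained by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of \v S\v tov\'\i\v cek and Twarock
on the $\Uh$--modules carried by the antiholomorphic coordinate algebra of
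the quantum flag manifold. The two triangular matrices of generators are
represented by explicit operators. One is a conjugation by the matrix of
coordinates, and the other is the matrix inverse of an algebra
homomorphism. Their relations follow directly from the Yang--Baxter
equation and the relation defining the coordinates. The dressing action is
not needed in advance and appears as a special case. The recursion in
Grassmann coordinates, the Leibniz rule, the formulas in Chevalley
generators and the finite-dimensional irreducible submodules are deduced,
with no restriction on the parameters of the original theorem.
\end{abstract}

\section{INTRODUCTION}

The big cell of the quantum flag manifold \cite{TT,Soibelman} has
coordinates which form a unitriangular matrix subject to a single R-matrix
relation \cite{JS}. Jur\v co and Schlieker realized contragredient Verma
modules in such coordinates \cite{JSch}. \v S\v tov\'\i\v cek and Twarock
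\cite{ST} proved that a prescribed action on the unit, depending on $N$
arbitrary scalars, and a recursive rule in Grassmann coordinates make the
antiholomorphic coordinate algebra $\cF$ into a module. They showed that the
recursion is a Leibniz rule for the dressing action, expressed the module in
Chevalley generators, and located the finite-dimensional irreducible
representations of $\Uh$ in it. Their proof starts with a new presentation
of $\cF$ by Grassmann coordinates. The recursion is then checked against the
relations of this presentation, and the relations of the acting algebra are
established by induction.

The simplest proof known to us, and the closest to the present one, is a
later one by \v S\v tov\'\i\v cek \cite{S99}, which also covers the series
$B$, $C$, $D$. It takes as given that the dressing action $\xi$ makes $\cF$
a module algebra, and modifies $\xi$ by a cocycle $\varphi$. There are four
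steps. Cocycles are shown to give modules, $\varphi$ is extended from the
generators to a free bialgebra, a criterion for its descent to the quotient
is proved, and the criterion is verified by a calculation on the unit. The
parameters have to be invertible there.

The classical picture shows where the difficulty lies. A point of the big
cell is a lower unitriangular matrix $L$, and a group element $g$ moves it
to the unitriangular factor in the Gauss decomposition of $gL$. For lower
triangular $g$ this is just $gL\diag(g)^{-1}$, while for upper triangular
$g$ denominators appear. After quantization the second half of the action
becomes the easy one. The relation defining $\cF$ already is the required
Gauss decomposition, and this half acts on the whole of $\cF$ by
\[
f\longmapsto L\,\diag\bigl(\lambda_1\kappa_1(f),\dots,
\lambda_N\kappa_N(f)\bigr)\,L^{-1},
\]
where the $\kappa_a$ rescale the coordinates and the $\lambda_a$ are the
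parameters.

We take this expression as a definition. We make no claim to the formula
itself: for invertible parameters it results from combining Eqs.~(11), (49)
and (50) of Ref.~\cite{S99}, and our second operator also occurs in Eq.~(49)
there. Our observation is that the calculation made on the unit in Eq.~(52)
of that paper can be made just as quickly on an arbitrary $f$. The cocycle,
the free bialgebra and the descent criterion then become unnecessary, and so
does any previous construction of the dressing action. The entire existence
proof is reduced to Lemmas~\ref{lem:C} and~\ref{lem:rel}. Conjugation
twisted by a character is a familiar idea. It underlies Joseph's twisted
adjoint action (\S5.3.10 of Ref.~\cite{Joseph}, compared with the cocycle
construction in Ref.~\cite{S99}) and Radford's Yetter--Drinfeld modules
\cite{Radford,RS}. In Chevalley generators it appears as a twisted
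commutator, see for instance Ref.~\cite{BS}. No result of these works is
used below.

Section 2 fixes the notation, and Section 3 constructs the operators and
proves their relations. Section 4 derives the main theorem of
Ref.~\cite{ST}, Proposition 4.4 there, in its original form. Section 5 treats
the dressing action and the Leibniz rule (their Proposition 5.1), and
Section 6 treats Chevalley generators and irreducible submodules (their
Propositions 6.1 and 6.2). The presentation of $\cF$ by Grassmann
coordinates is not needed, and we do not reprove it.

\section{PRELIMINARIES, NOTATION}

We keep the conventions of Ref.~\cite{ST}. Let $q=e^{-h}$ with $h\ne0$ real,
and put $\gamma=q-q^{-1}$. Scalars are complex. The constructions of
Sections 3--5 use only the invertibility of $q$, so they also hold over
$\bC[[h]]$ with $h$ formal. For Section 6 the formal case is discussed at
the end.

With $e_{jk}$ the $N\times N$ matrix units, set
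\begin{equation}\label{R}
D=\sum_{j,k}q^{\delta_{jk}}e_{jj}\otimes e_{kk},\qquad
R^{\pm1}=D^{\pm1}\pm\gamma\sum_{j>k}e_{jk}\otimes e_{kj}.
\end{equation}
Subscripts $0,1,2,3$ label tensor legs, and $D$ without subscripts means
$D_{12}=D_{21}$. The matrix $R$ satisfies the Yang--Baxter (YB) equation
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ \cite{FRT}. Two more properties are
visible in (\ref{R}).
\begin{itemize}
\item[(T)] $R_{12}^{\pm1}$ is lower triangular in leg 1 and upper triangular
in leg 2. In either leg its diagonal part is $D^{\pm1}$.
\item[(S)] $R_{12}$ commutes with $\sum d_{ab}\,e_{aa}\otimes e_{bb}$
whenever $d_{ab}=d_{ba}$, where the $d_{ab}$ may lie in any algebra.
Examples are $D$, $D_{13}D_{23}$, and $\mu_1\mu_2$ for a diagonal scalar
matrix $\mu$.
\end{itemize}

The algebra $\cF$, called $\cF_{ahol}$ in Ref.~\cite{ST}, has generators
$\zeta^*_{st}$, $1\le s<t\le N$. They are the entries $L_{ts}=\zeta^*_{st}$
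of a lower unitriangular matrix $L$, and the defining relation is
\begin{equation}\label{L}
R_{12}\,L_2DL_1=L_1DL_2\,R_{12}.
\end{equation}
The substitution $L\mapsto\bI$ respects (\ref{L}), so $1\neq0$ in $\cF$. The
relation is homogeneous if $L_{ts}$ is given the weight
$\epsilon_t-\epsilon_s\in\mathbb Z^N$. Hence there are commuting
automorphisms $\kappa_1,\dots,\kappa_N$ of $\cF$, with product equal to the
identity, such that
\[
\kappa_a(L_{ts})=q^{\delta_{at}-\delta_{as}}L_{ts}.
\]

For $1\le m\le N-1$ put $E^{(m)}=\sum_{j\le m}e_{jj}$ and
$F^{(m)}=\bI-E^{(m)}$. The Grassmann coordinates are the entries of the
matrices $\gZ^{(m)*}$ defined by
\begin{equation}\label{X}
\gX^{(m)}:=LE^{(m)}L^{-1}=E^{(m)}+\gZ^{(m)*}.
\end{equation}
Since $L$ is lower unitriangular, $\gZ^{(m)*}=F^{(m)}\gZ^{(m)*}E^{(m)}$, and
$\gX^{(m)}$ has the same $m$th column as $L$. In particular the entries of
the $\gX^{(m)}$ generate $\cF$.

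The Hopf algebra $\AN$ is generated by the entries of an upper triangular
matrix $\Lambda$ and a lower triangular matrix $\Lambda^*$. They have a
common diagonal $\alpha_1,\dots,\alpha_N$ with $\prod\alpha_a=1$, and they
satisfy
\begin{equation}\label{FRT}
\begin{gathered}
R_{12}\Lambda_1\Lambda_2=\Lambda_2\Lambda_1R_{12},\qquad
R_{12}\Lambda^*_2\Lambda^*_1=\Lambda^*_1\Lambda^*_2R_{12},\\
\Lambda^*_1R_{12}^{-1}\Lambda_2=\Lambda_2R_{12}^{-1}\Lambda^*_1 .
\end{gathered}
\end{equation}
We use the comultiplication $\Delta Y=Y_{(1)}\otimes Y_{(2)}$ given by
\begin{equation}\label{Delta}
\Delta\Lambda^*_{ij}=\sum_k\Lambda^*_{ik}\otimes\Lambda^*_{kj},\qquad
\Delta(\Lambda^{-1})_{ij}=\sum_k(\Lambda^{-1})_{ik}\otimes(\Lambda^{-1})_{kj}.
\end{equation}
The second formula is equivalent to
$\Delta\Lambda_{ij}=\sum_k\Lambda_{kj}\otimes\Lambda_{ik}$. By triangularity,
the entries of $\Lambda^*$ and $\Lambda^{-1}$ also generate $\AN$.

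The link with $\Uh$ is the standard one \cite{FRT}. Adjoin square roots
$\alpha_a^{1/2}$, conjugation by which multiplies $\Lambda_{jk}$ and
$\Lambda^*_{jk}$ by $q^{(\delta_{aj}-\delta_{ak})/2}$. Then the elements
\begin{equation}\label{Chev}
\begin{aligned}
q^{H_j/2}&=\alpha_j^{-1/2}\alpha_{j+1}^{1/2},\\
X_j^+&=-\gamma^{-1}q^{-1/2}(\alpha_j\alpha_{j+1})^{-1/2}\Lambda^*_{j+1,j},\\
X_j^-&=-\gamma^{-1}q^{-1/2}(\alpha_j\alpha_{j+1})^{-1/2}\Lambda_{j,j+1},
\end{aligned}
\end{equation}
$1\le j\le N-1$, obey the Drinfeld--Jimbo relations of $\Uh$. The elements
$q^{H_j/2}$ are group-like, and
$\Delta X_j^\pm=X_j^\pm\otimes q^{-H_j/2}+q^{H_j/2}\otimes X_j^\pm$.

Finally, $\Ad$ is the algebra generated by the entries of a matrix $M$, which
stands for $\Lambda^*\Lambda$, with the relation
\begin{equation}\label{RE}
M_2R_{12}^{-1}M_1R_{21}^{-1}=R_{12}^{-1}M_1R_{21}^{-1}M_2 .
\end{equation}
The involution $M^*=M$ imposes no condition on a module.

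\section{OPERATORS ON THE QUANTUM FLAG\newline MANIFOLD}

For a matrix of operators $\Phi\in\Mat(N,\End\cF)$ and $f\in\cF$, let
$\Phi[f]$ be the matrix with entries $\Phi_{jk}(f)$. If $G$ is a matrix over
$\cF$ placed in legs other than 1, then $\Phi_1[G]$ is evaluated entry by
entry. Call $\Phi$ \emph{multiplicative} if $f\mapsto\Phi[f]$ is a unital
algebra homomorphism. In that case $\Phi_1[GG']=\Phi_1[G]\,\Phi_1[G']$.
Consequently $\Phi_1\Psi_2$ is multiplicative when $\Phi$ and $\Psi$ are.

The first example is $K=\diag(\kappa_1,\dots,\kappa_N)$, for which
$K_1[L_2]=DL_2D^{-1}$. Given any scalar matrix
$\lambda=\diag(\lambda_1,\dots,\lambda_N)$, define
$A\in\Mat(N,\End\cF)$ by
\begin{equation}\label{A}
A[f]:=L\,\lambda\,K[f]\,L^{-1}.
\end{equation}
It is lower triangular with $A_{aa}=\lambda_a\kappa_a$. We write $A^0$ when
$\lambda=\bI$. Clearly $A^0$ is multiplicative, and
\begin{equation}\label{Aprod}
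A[gf]=A^0[g]\,A[f].
\end{equation}
One more operator matrix is needed.

\begin{lemma}\label{lem:C}
There is a unique multiplicative $C$ with
\begin{equation}\label{C}
C_1[L_2]=R_{21}^{-1}L_2D .
\end{equation}
It is upper triangular with $C_{aa}=\kappa_a^{-1}$. Hence it has an inverse
$B\in\Mat(N,\End\cF)$, which is upper triangular with $B_{aa}=\kappa_a$.
\end{lemma}

\begin{proof}
By (T), $L'_1:=R_{10}^{-1}L_1D_{10}$ is lower unitriangular in leg 1. Its
entries are matrices over $\cF$ in leg 0. By (S), $D_{10}D_{12}$ commutes
with $R_{20}$, and therefore
\[
L'_1DL'_2=R_{10}^{-1}R_{20}^{-1}\,(L_1DL_2)\,D_{10}D_{20}.
\]
The same holds with legs 1 and 2 exchanged. Now move $R_{12}$ through the
three factors of $L_2'DL_1'$, using in turn YB, (\ref{L}) and (S). The result
is $R_{12}L'_2DL'_1=L'_1DL'_2R_{12}$, so $L\mapsto L'$ defines a
homomorphism. In leg 0 the matrix $L'_1$ is upper triangular with diagonal
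part $D_{10}^{-1}L_1D_{10}$, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:rel}
For every $\lambda$,
\begin{align}
R_{12}\,C_2C_1&=C_1C_2\,R_{12},\label{CC}\\
R_{12}\,A_2A_1&=A_1A_2\,R_{12},\label{AA}\\
R_{12}\,C_2A_1&=A_1C_2\,R_{12}.\label{CA}
\end{align}
Equivalently, the relations (\ref{FRT}) hold with $A$ in place of
$\Lambda^*$ and $B$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
To see that a scalar matrix intertwines two homomorphisms, it is enough to
test it on generators. We have
\begin{align*}
C_2C_1[L_3]&=R_{31}^{-1}R_{32}^{-1}L_3D_{13}D_{23},&
C_1C_2[L_3]&=R_{32}^{-1}R_{31}^{-1}L_3D_{13}D_{23},\\
C_2K_1[L_3]&=D_{13}R_{32}^{-1}L_3D_{23}D_{13}^{-1},&
K_1C_2[L_3]&=R_{32}^{-1}D_{13}L_3D_{23}D_{13}^{-1}.
\end{align*}
The first line gives (\ref{CC}), by YB and (S). Since $D_{12}D_{13}$ commutes
with $R_{32}$, the second gives
\begin{equation}\label{CK}
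D\,C_2K_1=K_1C_2\,D .
\end{equation}

Next let $f\in\cF$, and let $G$ be the diagonal matrix with entries
$\lambda_a\lambda_b\,\kappa_a\kappa_b(f)$. Applying (\ref{A}) twice, we get
\[
A_1A_2[f]=(L_1DL_2)\,G\,(L_1DL_2)^{-1},\qquad
A_2A_1[f]=(L_2DL_1)\,G\,(L_2DL_1)^{-1}.
\]
Thus (\ref{AA}) follows from (\ref{L}) and (S).

Finally apply the homomorphism $C$ to (\ref{A}), and use (\ref{C}) and
(\ref{CK}). With $\lambda$ placed in leg 1,
\begin{align*}
C_2A_1[f]&=(R_{12}^{-1}L_1D)\,\lambda\,C_2K_1[f]\,(R_{12}^{-1}L_1D)^{-1}\\
&=R_{12}^{-1}\,L_1\lambda\,K_1C_2[f]\,L_1^{-1}\,R_{12}
 =R_{12}^{-1}\,A_1C_2[f]\,R_{12}.
\end{align*}
This is (\ref{CA}). Substituting $C=B^{-1}$ in (\ref{CC}) and (\ref{CA})
gives the first and third relations of (\ref{FRT}).
\end{proof}

\section{THE LEFT MODULE AND ITS\newline RECURSIVE RULE}

We can now prove the main theorem. A dot denotes the action, and in products
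of operator matrices an element of $\cF$ stands for left multiplication by
it.

\begin{proposition}\label{prop:main}
For arbitrary scalars $\lambda_1,\dots,\lambda_N$ there is exactly one left
$\Ad$--module structure on $\cF$ such that
\begin{gather}
M\cdot1=\sum_{m=1}^{N-1}(\lambda_m-\lambda_{m+1})\,\gX^{(m)}+\lambda_N\bI,
\label{unit}\\
M_1R_{21}^{-1}\cdot\gX_2^{(m)}f=
\bigl(\bI-F_2^{(m)}R_{12}\gZ_2^{(m)*}R_{12}^{-1}\bigr)^{-1}
E_2^{(m)}M_1R_{21}^{-1}\cdot f
\label{rec}
\end{gather}
for all $f\in\cF$ and $1\le m\le N-1$. It is given by $M=AB$.
\end{proposition}

\noindent\emph{Remark.} The inverse in (\ref{rec}) exists. By (T), the matrix
in question is lower triangular in leg 1, and its diagonal part
$\bI-F_2^{(m)}D\gZ_2^{(m)*}D^{-1}$ is lower unitriangular in leg 2.

\begin{proof}
Put $M=AB$. Lemma \ref{lem:rel} gives
\begin{align*}
M_2R_{12}^{-1}M_1R_{21}^{-1}&=A_2A_1R_{12}^{-1}B_2B_1R_{21}^{-1}\\
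&=R_{12}^{-1}A_1A_2R_{21}^{-1}B_1B_2=R_{12}^{-1}M_1R_{21}^{-1}M_2,
\end{align*}
so $\cF$ is a module. From $C[1]=\bI$ we get $B[1]=\bI$. Hence
$M\cdot1=L\lambda L^{-1}$, which is (\ref{unit}).

\emph{Verification of (\ref{rec}).} The relation (\ref{L}) can be written as
\begin{equation}\label{Gauss}
A^0_1[L_2]=L_1DL_2D^{-1}L_1^{-1}=R_{12}L_2V,\qquad
V:=DL_1R_{12}^{-1}D^{-1}L_1^{-1},
\end{equation}
and $V$ is upper triangular in leg 2. By (\ref{Aprod}) and the
multiplicativity of $C$ we have the operator identities
\[
A_1L_2=R_{12}L_2VA_1,\qquad C_1L_2=R_{21}^{-1}L_2DC_1 .
\]
The second one says that $B_1R_{21}^{-1}L_2=L_2B_1D^{-1}$. So the matrix
$G:=M_1R_{21}^{-1}$ satisfies
\[
L_2^{-1}R_{12}^{-1}GL_2=VM_1D^{-1},
\]
which is upper triangular in leg 2. Omitting the superscript $(m)$, we
conclude from (\ref{X}) that
\[
(F_2-\gZ^*_2)R_{12}^{-1}G\gX_2=L_2F_2\,(VM_1D^{-1})\,E_2L_2^{-1}=0 .
\]
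Multiply this on the left by $F_2R_{12}=F_2R_{12}F_2$ to obtain
\[
(F_2-F_2R_{12}\gZ_2^*R_{12}^{-1})\,G\gX_2=0 .
\]
On the other hand, $G$ is lower triangular in leg 2 and $E\gX=E$, whence
$E_2G\gX_2=E_2G$. Adding the last two equalities gives (\ref{rec}).

\emph{Uniqueness.} Let $M'$ be the difference of two solutions. Then
$M'[1]=0$. Suppose that $M'[f]=0$, fix $m,i,d$, and put
$u_{ja}=M'_{ij}(\gX^{(m)}_{ad}f)$. By (\ref{R}), the rule (\ref{rec}) yields
\[
q^{-\delta_{ja}}u_{ja}-\gamma\,\delta_{ja}\sum_{k<j}u_{kk}=0
\qquad\text{for all }j,a,
\]
so all $u_{ja}$ vanish. As the entries of the $\gX^{(m)}$ generate $\cF$, it
follows that $M'=0$.
\end{proof}

\section{THE DRESSING ACTION AND\newline THE LEIBNIZ RULE}

Let $U$, with $U^*=U^{-1}$, be the vector corepresentation of $SU_q(N)$. The
dressing transformation sends $L$ to the first factor in the Gauss
decomposition of $U^*L$ into a lower unitriangular and an upper triangular
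matrix. The dressing action of $Y\in\AN$ is obtained by pairing with $Y$ and
is extended to products by the Leibniz rule. Up to scalar normalization, the
pairing is $\langle\Lambda_1^*,U_2\rangle=R_{12}^{-1}$,
$\langle\Lambda_1,U_2\rangle=R_{21}^{-1}$. This description serves only to
identify an action which we have already constructed.

\begin{lemma}\label{lem:xi}
The formulas $\xi(\Lambda^*)=A^0$, $\xi(\Lambda)=B$ define an action of $\AN$
on $\cF$ such that
\begin{equation}\label{xi}
\xi(Y)(gf)=\bigl(\xi(Y_{(1)})g\bigr)\bigl(\xi(Y_{(2)})f\bigr).
\end{equation}
It coincides with the dressing action.
\end{lemma}

\begin{proof}
Both $A^0$ and $B$ have the diagonal $\kappa_1,\dots,\kappa_N$, so $\xi$ is
an action by Lemma \ref{lem:rel}. The elements $Y$ satisfying (\ref{xi}) form
a subalgebra. It contains the entries of $\Lambda^*$ and $\Lambda^{-1}$,
because $A^0$ and $C$ are multiplicative, and so it is the whole algebra.

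By (\ref{Delta}), pairing with $\Lambda_1^*$ or with $\Lambda_1^{-1}$ is an
algebra homomorphism. It takes $U_2^*$ to a scalar multiple of $R_{12}$ or of
$R_{21}^{-1}$, respectively, and the scalar has no effect on a unitriangular
factor. By (\ref{Gauss}) and (\ref{C}), the Gauss decompositions in leg 2 are
\[
R_{12}L_2=A_1^0[L_2]\,V^{-1},\qquad R_{21}^{-1}L_2=C_1[L_2]\,D^{-1}.
\]
Thus the two actions agree on generators, and therefore everywhere.
\end{proof}

On $\Ad$ the map $\Delta$ is determined multiplicatively by
$\Delta M_{ij}=\sum_{k,l}\Lambda^*_{ik}\Lambda_{lj}\otimes M_{kl}$, as
dictated by $M=\Lambda^*\Lambda$.

\begin{proposition}\label{prop:Leibniz}
In the module of Proposition \ref{prop:main}, for all $Y\in\Ad$ and
$g,f\in\cF$,
\begin{equation}\label{Leibniz}
Y\cdot(gf)=\bigl(\xi(Y_{(1)})g\bigr)\,(Y_{(2)}\cdot f).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{xi}), $B_{aj}(gf)=\sum_lB_{lj}(g)B_{al}(f)$. Apply $A_{ia}$, sum
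over $a$ and use (\ref{Aprod}) to get
\[
M_{ij}\cdot(gf)=\sum_{k,l}\bigl(A^0_{ik}B_{lj}g\bigr)(M_{kl}\cdot f).
\]
This is (\ref{Leibniz}) for $Y=M_{ij}$, and the rule passes to sums and
products.
\end{proof}

\section{CHEVALLEY GENERATORS AND\newline IRREDUCIBLE REPRESENTATIONS}

We write $[x]_q=(q^x-q^{-x})/\gamma$, $x_j=\zeta^*_{j,j+1}$ and
$\zeta^*_{ss}=1$.

\begin{proposition}\label{prop:Chev}
For arbitrary scalars $\sigma_1,\dots,\sigma_{N-1}$ there is exactly one left
$\Uh$--module structure on $\cF$ which obeys (\ref{Leibniz}) for all
$Y\in\Uh$ and satisfies
\begin{equation}\label{unit2}
q^{\pm H_j/2}\cdot1=q^{\mp\sigma_j/2},\qquad
X_j^+\cdot1=-q^{-(1+\sigma_j)/2}[\sigma_j]_q\,x_j,\qquad X_j^-\cdot1=0 .
\end{equation}
It is induced by the module of Proposition \ref{prop:main} with
$\lambda_{j+1}/\lambda_j=q^{-2\sigma_j}$. With
$n=\delta_{js}-\delta_{j+1,s}-\delta_{jt}+\delta_{j+1,t}$, the dressing
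action on the generators is
\begin{equation}\label{table}
\begin{aligned}
\xi(q^{\pm H_j/2})\,\zeta^*_{st}&=q^{\pm n/2}\zeta^*_{st},\\
\xi(X_j^+)\,\zeta^*_{st}&=\delta_{j+1,s}(\zeta^*_{jt}-\zeta^*_{st}x_j)
 +\delta_{js}\,q^{-1+\delta_{s+1,t}/2}\zeta^*_{st}x_j
 -q^{-1}\delta_{jt}\,\zeta^*_{s,t+1},\\
\xi(X_j^-)\,\zeta^*_{st}&=-q^{1-\delta_{s+1,t}/2}\,\delta_{j+1,t}\,
 \zeta^*_{s,t-1}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Choose $m_1,\dots,m_N$ with $m_j-m_{j+1}=\sigma_j$ and $\sum m_a=0$. Put
$\mu=\diag(q^{m_1},\dots,q^{m_N})$ and $\lambda=\mu^2$, and let
\[
\Lambda^*\mapsto A\mu^{-1},\qquad \Lambda\mapsto\mu B .
\]
The relations (\ref{FRT}) hold by Lemma \ref{lem:rel}, since $R_{12}$
commutes with $\mu_1\mu_2$. Both matrices have the diagonal entries
$\alpha_a=q^{m_a}\kappa_a$, whose product is 1, and
$\Lambda^*\Lambda\mapsto AB$. Let $\alpha_a^{1/2}$ act as
$q^{m_a/2}\kappa_a^{1/2}$, where $\kappa_a^{1/2}$ multiplies a vector of
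weight $\nu$ by $q^{\nu_a/2}$. These square roots have the required
commutation rules, because by (\ref{A}) and (\ref{CK}) the $(j,k)$ entries of
$A$, $C$ and $B$ have weight $\epsilon_j-\epsilon_k$. Thus (\ref{Chev}) makes
$\cF$ a $\Uh$--module, which for $\sigma=0$ is $\xi$.

The rule (\ref{Leibniz}) holds for $\alpha_a^{\pm1/2}$, for the entries of
$\Lambda^*$ by (\ref{Aprod}), and for those of $\Lambda^{-1}=C\mu^{-1}$ by the
multiplicativity of $C$. Hence it holds for all $Y$. Together with
(\ref{unit2}) it determines the action on all monomials, which proves
uniqueness.

It remains to read off the formulas. We have
\[
A_{j+1,j}(f)=\lambda_jx_j\kappa_j(f)-\lambda_{j+1}\kappa_{j+1}(f)x_j,\qquad
B_{j,j+1}=-\kappa_jC_{j,j+1}\kappa_{j+1}.
\]
With $k_j=\kappa_j^{-1/2}\kappa_{j+1}^{1/2}$, the definitions (\ref{Chev})
therefore give $q^{H_j/2}\cdot f=q^{-\sigma_j/2}k_j(f)$ and
\begin{align}
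X_j^+\cdot f&=-\gamma^{-1}q^{-(1+\sigma_j)/2}
 \bigl(q^{\sigma_j}x_j\,k_j^{-1}(f)-q^{-\sigma_j}k_j(f)\,x_j\bigr),
 \label{Xp}\\
X_j^-\cdot f&=\gamma^{-1}q^{(\sigma_j-1)/2}\,
 k_j^{-1}C_{j,j+1}\kappa_{j+1}(f).\label{Xm}
\end{align}
Taking $f=1$ gives (\ref{unit2}). Now take $\sigma=0$ and $f=\zeta^*_{st}$,
so that $k_j(f)=q^{n/2}f$. By (\ref{C}),
$C_{j,j+1}(\zeta^*_{st})=-\gamma\,\delta_{j+1,t}\,\zeta^*_{sj}$, and
(\ref{Xm}) becomes the last line of (\ref{table}). The entry of (\ref{L}) in
row $(j+1,t)$ and column $(j,s)$ reads
\[
q^{\delta_{js}+\delta_{jt}}x_j\zeta^*_{st}
-q^{\delta_{j+1,s}+\delta_{j+1,t}}\zeta^*_{st}x_j
=\gamma\,(\delta_{jt}\zeta^*_{s,j+1}-\delta_{j+1,s}\zeta^*_{jt}).
\]
Using it to eliminate $x_j\zeta^*_{st}$ from (\ref{Xp}), we find
\[
\xi(X_j^+)\zeta^*_{st}
=\gamma^{-1}q^{(n-1)/2}\bigl(1-q^{2\delta_{j+1,s}-2\delta_{js}}\bigr)
\zeta^*_{st}x_j+\delta_{j+1,s}\zeta^*_{jt}-q^{-1}\delta_{jt}\zeta^*_{s,j+1},
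\]
which is the middle line of (\ref{table}).
\end{proof}

For the last statement we use two standard facts, valid when $q$ is not a
root of unity (see Chap.~5 of Ref.~\cite{Jantzen}, and Ref.~\cite{Rosso}).
First, suppose that a $\Uh$--module is generated by a vector $v$ with
$X_j^-v=0$, $q^{H_j}v=q^{-\sigma_j}v$ and $(X_j^+)^{\sigma_j+1}v=0$ for all
$j$, where the $\sigma_j$ are non-negative integers. Then it is
finite-dimensional. Second, finite-dimensional modules are completely
reducible.

\begin{proposition}\label{prop:irr}
In the module of Proposition \ref{prop:Chev} the unit is a lowest weight
vector, and its weight takes the value $-\sigma_j$ on $H_j$. If all
$\sigma_j$ are non-negative integers, then $\Uh\cdot1$ is finite-dimensional
and irreducible.
\end{proposition}

\begin{proof}
The first assertion is contained in (\ref{unit2}). Since $k_j(x_j)=qx_j$,
formula (\ref{Xp}) gives
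\[
X_j^+\cdot x_j^{\,r}=-q^{-(1+\sigma_j)/2}\,[\sigma_j-r]_q\,x_j^{\,r+1}.
\]
Hence $(X_j^+)^{\sigma_j+1}\cdot1=0$, and $\Uh\cdot1$ is finite-dimensional.
It is generated by its one-dimensional lowest weight space, so it is
indecomposable. By complete reducibility it is irreducible.
\end{proof}

\noindent\emph{Remark.} If $h$ is formal, the proofs of this section apply
unchanged over the field $\bC((h))$, over which irreducibility is then
understood. For $\sigma_j\in\bC[[h]]$ the coefficients in (\ref{unit2}) and
(\ref{table}) lie in $\bC[[h]]$, so the action preserves the
$\bC[[h]]$--span of the monomials in the $\zeta^*_{st}$. This span is the
algebra $\cF$ defined over $\bC[[h]]$, since ordered monomials form a basis
of the latter by the Poincar\'e--Birkhoff--Witt theorem for triangular
quantum matrices \cite{PW}.

\end{document}
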